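# Asymptotically Efficient Estimation of Sharp Bounds on Average Derivatives and Their Heterogeneity with Interval Censored Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an outcome or a regressor is interval-valued, the weighted average derivative of a regression function is set identified, and its bounds are attained by discontinuous functions. We show that a root-$n$ efficiency theory becomes available once the average derivative is studied jointly with the second moment of the marginal effects. The joint identified set is convex, and its support function is the value of an elliptic obstacle problem. We derive the efficiency bound for general losses, including mean and quantile regression, and construct an estimator that attains it. An interval outcome requires no margin condition. For a bracketed regressor, the bound is finite whenever ties among the intersection bounds have probability zero. We obtain efficient estimators of the sharp identified set under a bound on heterogeneity, and confidence sets that are valid for all such bounds simultaneously, even with ties. For mean regression with an interval outcome, $\ell$ covariates and smoothness $s>2$, the minimax exponent is $\min\{1/2,\,2(s-1)/(2s+\ell)\}$. The smoothness threshold of our estimator is therefore sharp.

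## 1 Introduction

Surveys often record income, wealth or expenditure only in brackets, and confidentiality rules coarsen ages and locations in the same way. A researcher who wants to report average marginal effects must then report a set. This paper asks which sharp bounds on these effects can be estimated at the parametric rate, and how to estimate them efficiently.

Let $Y$ be an outcome, $Z\in\mathbb R^\ell$ a vector of covariates, and $m(z)$ a conditional mean, quantile or other location functional. For a known weight $w\ge0$, define
$$\theta(m)=E[w(Z)\nabla m(Z)],\qquad \mathcal E(m)=E[w(Z)|\nabla m(Z)|^2].$$
The first is the weighted average derivative. The second measures how large and how heterogeneous the marginal effects are.

Manski and Tamer (2002) showed that interval data confine $m$ to a band $a\le m\le b$. Kaido (2013, 2017) used this band to characterize the identified set $\Theta_0$ of $\theta$. He proposed an efficiency theory for an interval outcome and left regular estimation with an interval regressor open.

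The boundary points of $\Theta_0$ are attained by functions that jump between $a$ and $b$. The bounds are thus driven by arbitrarily large marginal effects. The jumps also invalidate the efficiency calculation for $\Theta_0$ (Remark 2.1). We therefore study the joint identified set $\Xi$ of $(\theta,\mathcal E)$, which requires no prior bound on either quantity. Its projection on $\theta$ has closure $\Theta_0$. Its slice $\Theta_M$ at height $M^2$ is the sharp identified set for a researcher who assumes $\mathcal E(m)\le M^2$.

Our first result characterizes $\Xi$. Its extremal functions solve obstacle problems in which $a$ and $b$ are the obstacles. They meet the edges of the band smoothly, and their Lagrange multipliers are bounded functions.

Our second result is an efficiency theory for $\Xi$ and its slices. We derive the efficient influence function and attain the bound with a one-step estimator. The main step is a stability inequality for the multiplier, which needs no knowledge of where the extremal function touches the band. The theory covers interval outcomes and bracketed regressors, for means and quantiles alike.

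Our third result determines how much smoothness is needed. For mean regression with an interval outcome, uniform root-$n$ estimation is possible if $s>\ell/2+2$ and impossible if $s<\ell/2+2$.

The point-identified theory of average derivatives goes back to Stoker (1986), Powell, Stock and Stoker (1989) and Newey and Stoker (1993). Support function methods were developed by Beresteanu and Molinari (2008) and Bontemps, Magnac and Maurin (2012). Kaido and Santos (2014) obtained efficiency bounds for finitely many unconditional convex moment inequalities. Semenova (2023) studied debiased estimation of support functions, including that of $\Theta_0$. Luedtke and van der Laan (2016) and Khandamiryan and Semenova (2026) treat averages of optimization problems that are solved separately at each covariate value, under margin conditions. Our problem has a continuum of conditional moment inequalities and couples different covariate values through $\nabla m$. We know of no earlier efficiency theory for it.

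Several ideas are borrowed. Kwon and Sun (2025) use bounds on heterogeneity for treatment effects. Ji, Lei and Spector (2023) obtain robust one-sided inference from weak duality, as our Theorem 4.3 does. The multiplier bound is a version of the inequality of Lewy and Stampacchia (1969), and our stability argument adapts the $L^1$ method of Brezis and Strauss (1973). The lower bound uses the moment-matching technique of Lepski, Nemirovski and Spokoiny (1999).

Section 2 sets up the model and characterizes $\Xi$. Section 3 derives the efficiency bound, Section 4 attains it, and Section 5 gives the minimax result. Section 6 concludes. All proofs are in the appendix.

## 2 General Setting

The observed vector $X\sim P$ contains $Z$, which has Lebesgue density $f$. Let $\dot\varrho$ be the nondecreasing derivative of a convex loss. For the mean, $\dot\varrho(e)=e$. For the $\alpha$-quantile, $\dot\varrho(e)=\alpha-1\{e\le0\}$.

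### 2.1 Motivating examples

**Example 2.1 (interval outcome).** We observe $X=(Y_L,Y_U,Z)$ with $Y_L\le Y\le Y_U$, and $E[\dot\varrho(Y-m(Z))\mid Z]=0$. Set $\zeta_j(X,t)=\dot\varrho(Y_j-t)$ for $j=L,U$, with $\mathcal I_L=\{L\}$ and $\mathcal I_U=\{U\}$.

**Example 2.2 (interval regressor).** A regressor $V$ lies in one of finitely many, possibly overlapping, brackets $[v_{jL},v_{jU}]$. We observe $X=(Y,Z,D)$, where $D$ indexes the reported bracket. As in Manski and Tamer (2002), $g(z,v)$ is nondecreasing in $v$ and $E[\dot\varrho(Y-g(Z,V))\mid Z,V,D]=0$. The target is $m=g(\cdot,v_0)$ for a fixed $v_0$. Set $\zeta_j(X,t)=1\{D=j\}\dot\varrho(Y-t)$, with $\mathcal I_L=\{j:v_{jU}\le v_0\}$ and $\mathcal I_U=\{j:v_{jL}\ge v_0\}$ both nonempty.

In both examples, we assume that $E[\zeta_j(X,t)\mid Z=z]=0$ has a unique solution $t=\gamma_j(z)$ for every $j$. We put
$$a=\max_{j\in\mathcal I_L}\gamma_j,\qquad b=\min_{j\in\mathcal I_U}\gamma_j .$$

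### 2.2 Identification

**Assumption 2.1.** $w=\omega^2$, where $\omega:\mathbb R^\ell\to[0,\infty)$ is Lipschitz and $\Omega=\{\omega>0\}$ is nonempty and bounded.

**Assumption 2.2.** There are constants $A,A_1\ge1$ such that the following hold on $\Omega$ for $j\in\mathcal I_L\cup\mathcal I_U$.

(i) $f\in C^1$ and $\gamma_j\in C^2$. The quantities $f$, $1/f$, $|\nabla f|$, $|\gamma_j|$, $|\nabla\gamma_j|$ and $|\nabla^2\gamma_j|$ are at most $A$, and $b-a\ge1/A$.

(ii) There is a function $r_j$ with $1/A\le r_j\le A$ such that, for $|t|\le2A$, we have $|\zeta_j(X,t)|\le A_1$ and
$$\big|f(z)E[\zeta_j(X,t)\mid Z=z]+r_j(z)(t-\gamma_j(z))\big|\le A_1(t-\gamma_j(z))^2,$$
$$E\big[\{\zeta_j(X,t)-\zeta_j(X,\gamma_j(z))\}^2\mid Z=z\big]\le A_1|t-\gamma_j(z)| .$$

Every nonzero, nonnegative $C^2$ weight with compact support satisfies Assumption 2.1. For the mean, part (ii) holds with bounded outcomes. There $r_j=f$ in Example 2.1, and $r_j=f\,P(D=j\mid Z=\cdot)$ in Example 2.2. For quantiles, $r_j$ is further multiplied by the conditional density of the outcome at $\gamma_j$. That density should be Lipschitz in the outcome and bounded away from zero at $\gamma_j$.

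Write $F=wf$. Let $\mathcal H$ be the set of bounded functions in $W^{1,2}_{\rm loc}(\Omega)$ with $\mathcal E(m)<\infty$, and let $\mathcal K=\{m\in\mathcal H:a\le m\le b\}$. For $q\in\mathbb R^\ell$, define
$$J_q(m)=q'\theta(m)-\tfrac12\mathcal E(m),\qquad S(q)=\sup_{m\in\mathcal K}J_q(m).\tag{2.1}$$

**Theorem 2.1.** Suppose Assumptions 2.1–2.2 hold, in either example.

(a) The functions in $\mathcal H$ that are compatible with $P$ are exactly those in $\mathcal K$.

(b) The closure of the sharp identified set of $(\theta,\mathcal E)$ is
$$\Xi=\{(\theta,\vartheta):q'\theta-\vartheta/2\le S(q)\text{ for all }q\in\mathbb R^\ell\}.$$

(c) The sharp identified set of $\theta$ under $\mathcal E(m)\le M^2$ is $\Theta_M=\{\theta:(\theta,M^2)\in\Xi\}$. It is nonempty if and only if $M\ge M_0:=\sqrt{-2S(0)}$.

Thus $S(q)$ is the support function of $\Xi$ in the direction $(q,-1/2)$, and this single function determines every $\Theta_M$.

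### 2.3 The extremal regression function

Fix any positive integer $K$ and let $\mathcal Q=[-K,K]^\ell$. Constants $C$ depend only on $w,\ell,A,A_1,K$ and the number of bounds.

**Theorem 2.2.** Suppose Assumptions 2.1–2.2 hold and $q\in\mathcal Q$. The supremum in (2.1) is attained, and all maximizers $u_q$ have the same gradient. The distribution
$$\lambda_q=\operatorname{div}\{F(\nabla u_q-q)\}$$
is a function, and almost everywhere on $\Omega$,
$$|\lambda_q|\le C\omega,\qquad \omega|\nabla u_q|\le C,\qquad \lambda_q^+(b-u_q)=\lambda_q^-(u_q-a)=0.\tag{2.2}$$

Maximizing $J_q$ amounts to minimizing $E[w|\nabla m-q|^2]$ over the band. This is a double obstacle problem with multiplier $\lambda_q$.

We split the multiplier among the bounds. For $j\in\mathcal I_U$, let $\lambda_{j,q}=\lambda_q^+$ where $j$ is the first index attaining $b$, and zero elsewhere. For $j\in\mathcal I_L$, let $\lambda_{j,q}=-\lambda_q^-$ where $j$ is the first index attaining $a$, and zero elsewhere.

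**Remark 2.1.** Let $\ell=1$, $a=0$, $b=1$, and let $F$ be strictly unimodal. The upper endpoint of $\Theta_0$ is $\int(-F')_+=\max F$, the height of a weighted density. It is attained by a step function.

Theorem 3.1 of Kaido (2013) integrates by parts against this function using its pointwise derivative, which is zero. The resulting influence function has mean $-\max F\ne0$. We therefore do not use that theorem, and we make no root-$n$ claim for $\Theta_0$ itself. In contrast, for large $q$ the function $u_q$ has derivative $(q-c/F)_+$, where $c$ makes its total rise equal to one.

## 3 Efficiency Bound

We assume i.i.d. observations and regard $S$ as a parameter in $\mathcal C(\mathcal Q)$, the continuous functions with the supremum norm. The model consists of the distributions that arise in the example at hand and satisfy Assumption 2.2 for some constants.

**Assumption 3.1.** There is a linear space $\mathcal T$ of bounded mean-zero functions, dense in $L^2_0(P)$, with the following property. For $\xi\in\mathcal T$ and small $|t|$, the law $dP_t=(1+t\xi)dP$ is in the model, and
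$$\|f_t-f\|_{C^1(\Omega)}+\max_j\|\gamma_{j,t}-\gamma_j\|_{C^2(\Omega)}=O(|t|).$$

This says that smoothness does not restrict the tangent space, as in Newey and Stoker (1993). For the mean in Example 2.1, it holds if $(Y_L,Y_U)$ is bounded and has a conditional density, relative to a fixed finite measure, that is $C^2$ in $z$ with bounded derivatives. One can take the centered linear combinations of polynomials in $(Y_L,Y_U)$ multiplied by smooth compactly supported functions of $Z$.

Let $\mathcal N(\kappa)$ be the set of $z\in\Omega$ at which two indices in $\mathcal I_L$ have $\gamma_j\ge a-\kappa$, or two indices in $\mathcal I_U$ have $\gamma_j\le b+\kappa$. Let $\mu(\kappa)$ be its Lebesgue measure.

For an interval outcome, $\mu\equiv0$. With non-overlapping brackets, monotonicity lets us keep only the nearest bracket on each side of $v_0$, so again $\mu\equiv0$.

Define the following function, which is set to zero for $z\notin\Omega$:
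$$\phi_q(x)=w(z)\Big\{q'\nabla u_q(z)-\tfrac12|\nabla u_q(z)|^2\Big\}+\sum_j\frac{\lambda_{j,q}(z)}{r_j(z)}\,\zeta_j(x,\gamma_j(z)).\tag{3.1}$$

**Theorem 3.1.** Suppose Assumptions 2.1–2.2 and 3.1 hold and $\mu(0)=0$. Let $\psi_q=\phi_q-S(q)$. For each $\xi\in\mathcal T$,
$$\sup_{q\in\mathcal Q}\big|S_{P_t}(q)-S_P(q)-t\,E[\psi_q\xi]\big|=o(t).$$
Hence $\psi_q$ is the efficient influence function. The inverse information covariance functional is $I^{-1}(q,\bar q)=E[\psi_q\psi_{\bar q}]$, and it is finite.

Let $\mathbb G$ be the continuous centered Gaussian process with this covariance. By the convolution theorem (van der Vaart and Wellner, 1996, Theorem 3.11.2), the limit of any regular estimator is distributed as $\mathbb G$ plus an independent term. A regular estimator with limit $\mathbb G$ is called efficient.

The two terms of (3.1) are uncorrelated. The first is the cost of not knowing $f$, and the second is the cost of not knowing the band.

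Intersection bounds at a fixed covariate value do not generally admit regular estimation (Hirano and Porter, 2012). Theorem 3.1 shows that no smoothing of $a$ and $b$ is needed here, provided ties have probability zero.

## 4 Estimation and Inference

Use the first $n_1=\lceil n/\log n\rceil$ observations to construct estimators $\hat f,\hat\gamma_j,\hat r_j$, and let $n_2=n-n_1$. Solve (2.1) with $(\hat f,\hat\gamma)$ in place of $(f,\gamma)$. This is a convex quadratic problem with pointwise constraints. Substituting its solution and multiplier, together with $\hat\gamma_j$ and $\hat r_j$, into (3.1) gives $\hat\phi_q$.

Let $\mathcal Q_n=\mathcal Q\cap2^{-k_n}\mathbb Z^\ell$, where $k_n=\lceil\log_2n\rceil$. Define
$$\hat S(q)=\frac1{n_2}\sum_{i>n_1}\hat\phi_q(X_i),\qquad q\in\mathcal Q_n,$$
and extend $\hat S$ to $\mathcal Q$ by multilinear interpolation. If the estimated problem is not well defined, set $\hat\phi_q=0$.

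Let $\mathbf P$ be a class of distributions satisfying Assumption 2.2 with common constants.

**Assumption 4.1.** There are sequences $\epsilon_n\le\bar\epsilon_n\to0$ and $\kappa_n\to0$ with $\epsilon_n/\kappa_n\to0$ such that the following holds. With probability tending to one uniformly over $\mathbf P$, we have $\hat f\in C^1$, $\hat\gamma_j\in C^2$, and on $\Omega$,
$$|\nabla^k(\hat\gamma_j-\gamma_j)|\le\epsilon_n\kappa_n^{-k/2}\ \ (k=0,1,2),\qquad |\hat f-f|\le\epsilon_n,\qquad |\nabla(\hat f-f)|\le\epsilon_n/\kappa_n,\tag{4.1}$$
as well as $|\hat r_j-r_j|\le\bar\epsilon_n$.

Put $d_n=\bar\epsilon_n+\epsilon_n/\kappa_n+\sup_{P\in\mathbf P}\mu_P(\kappa_n)$.

**Theorem 4.1.** Suppose Assumptions 2.1–2.2 and 4.1 hold.

(a) Uniformly over $\mathbf P$, $\ \sup_{q\in\mathcal Q}|\hat S(q)-S(q)|=O_P(n^{-1/2}+\epsilon_nd_n)$.

(b) If $d_n\to0$ and $\sqrt n\,\epsilon_nd_n\to0$, then, uniformly over $\mathbf P$,
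$$\max_{q\in\mathcal Q_n}\Big|\hat S(q)-S(q)-\frac1{n_2}\sum_{i>n_1}\psi_q(X_i)\Big|=o_P(n^{-1/2}).$$
For each $P\in\mathbf P$, $\sqrt n(\hat S-S)\Rightarrow\mathbb G$ in $\mathcal C(\mathcal Q)$.

(c) If Assumption 3.1 also holds at $P$, then under the conditions of (b), $\hat S$ is regular and efficient at $P$.

**Remark 4.1 (primitive conditions for the mean).** Suppose $f,\gamma_j,r_j$ have bounded Hölder norms of order $s>2$ on a neighborhood of $\bar\Omega$. Estimate $f$, $r_j$ and $r_j\gamma_j$ by kernel averages, and estimate $\gamma_j$ by the ratio of the last two. Use a smooth compactly supported kernel of order at least $s$ and the bandwidth $h=(\log n/n_1)^{1/(2s+\ell)}$.

For derivatives of order $k\le2$, the bias is $O(h^{s-k})$. Bernstein's inequality on a polynomial net bounds the stochastic error by $C(\log n/(n_1h^{\ell+2k}))^{1/2}=Ch^{s-k}$. Thus Assumption 4.1 holds with $\epsilon_n=\bar\epsilon_n\asymp h^s$ and $\kappa_n=h^2$.

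- If $\mu\equiv0$, then $\epsilon_nd_n\asymp h^{2s-2}$, and (b) holds when $s>\ell/2+2$.
- If brackets overlap and $\mu(\kappa)=O(\kappa)$, take $\kappa_n=\min\{h^2,h^{s/2}\}$. Then (b) holds when $s>\max\{\ell/2+2,\ell\}$.

We next estimate the slices by the polytopes
$$\hat\Theta_M=\{\theta:q'\theta\le\hat S(q)+M^2/2\text{ for all }q\in\mathcal Q_n\}.$$
Let $\upsilon(p,\Theta)=\sup_{\theta\in\Theta}p'\theta$ for $p$ in the unit sphere $\mathbb S$, and let $d_H$ be the Hausdorff distance.

**Theorem 4.2.** Suppose the conditions of Theorem 4.1(c) hold. Suppose also that $\Omega$ is connected, that $q'\nabla F\neq0$ a.e. on $\Omega$ for each $q\ne0$, and that $M>M_0$.

(a) For each $p\in\mathbb S$ there is a unique $\tau(p)>0$ such that $q_p=\tau(p)p$ satisfies $\mathcal E(u_{q_p})=M^2$. The function $\tau$ is continuous, and
$$\upsilon(p,\Theta_M)=\{S(q_p)+M^2/2\}/\tau(p).$$

(b) If $K>\max_p\tau(p)$, then $\upsilon(\cdot,\hat\Theta_M)$ is regular and efficient for $\upsilon(\cdot,\Theta_M)$ in $\mathcal C(\mathbb S)$, with influence function $\psi_{q_p}/\tau(p)$. In particular,
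$$\sqrt n\,d_H(\hat\Theta_M,\Theta_M)\Rightarrow\max_{p\in\mathbb S}|\mathbb G(q_p)|/\tau(p).$$

The condition on $\nabla F$ holds if the score $-\nabla F/f$ is continuously distributed given $Z\in\Omega$, as Kaido (2013) assumes.

For inference, draw independent random signs $W_i$. Let $\hat c$ be the $1-\alpha$ quantile, given the data, of
$$\max_{q\in\mathcal Q_n}n_2^{-1/2}\sum_{i>n_1}W_i\{\hat\phi_q(X_i)-\hat S(q)\}.$$
Fix any $\iota>0$. As in Andrews and Shi (2013), this small constant guards against degenerate limits. Define
$$\hat\Xi=\{(\theta,\vartheta):q'\theta-\vartheta/2\le\hat S(q)+(\hat c+\iota)/\sqrt{n_2}\text{ for all }q\in\mathcal Q_n\}.$$

**Theorem 4.3.** Suppose Assumptions 2.1–2.2 and 4.1 hold and $\sqrt n\,\epsilon_n\bar\epsilon_n\to0$. Then
$$\liminf_{n\to\infty}\ \inf_{P\in\mathbf P}P(\Xi\subseteq\hat\Xi)\ge1-\alpha .$$

The slices of $\hat\Xi$ therefore cover $\Theta_M$ for all $M$ at once, so $M$ may be chosen after seeing the data. Ties are allowed, and $K$ need not be large. In the setting of Remark 4.1, $s>\max\{2,\ell/2\}$ suffices.

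## 5 Minimax Rates

Consider the mean in Example 2.1, and fix a bounded open set $\mathcal Z\supset\bar\Omega$. Let $\mathbf P_s$ contain the distributions with $|Y_L|,|Y_U|\le A$ such that, on $\mathcal Z$:

- $f$, $a$ and $b$ have Hölder norms of order $s$ at most $A$;
- $f\ge1/A$ and $b-a\ge1/A$.

**Theorem 5.1.** Let $s>2$ and $\beta=2(s-1)/(2s+\ell)$. Suppose Assumption 2.1 holds, $w$ is smooth on some ball in $\Omega$, and $A$ is sufficiently large.

(a) Uniformly over $\mathbf P_s$, the estimator of Remark 4.1 satisfies
$$\sup_{q\in\mathcal Q}|\hat S(q)-S(q)|=O_P\big(n^{-1/2}+(\log^2n/n)^\beta\big).$$

(b) For each $q\in\mathcal Q$ and $\iota>0$, there is $c>0$ such that
$$\liminf_{n\to\infty}\ \inf_{\tilde S}\ \sup_{P\in\mathbf P_s}P\big(|\tilde S-S(q)|\ge c(n^{-1/2}+n^{-\beta-\iota})\big)>0 .$$
The infimum is over all estimators.

(c) Fix $p\in\mathbb S$ and $M>0$, and let $A$ also be large relative to $M$. The lower bound $cn^{-\beta-\iota}$ also holds for estimating $\upsilon(p,\Theta_M)$ over $\{P\in\mathbf P_s:M_0(P)<M\}$.

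Since $\beta>1/2$ exactly when $s>\ell/2+2$, the threshold in Remark 4.1 is sharp.

This differs from smooth quadratic functionals, for which higher-order corrections lower the threshold. In one dimension, the integrated squared derivative of a density needs only $s\ge9/4$ (Bickel and Ritov, 1988). Our problem needs $s\ge5/2$. The difference arises because the extremal function can lift off an oscillating bound, which makes $S$ non-polynomial at arbitrarily small scales.

## 6 Concluding Remarks

Studying the average derivative jointly with the second moment of marginal effects yields sharp bounds that are regular, efficiently estimable at the root-$n$ rate, and accompanied by uniformly valid confidence sets.

Several questions remain. We assume a known weight, finitely many regressor brackets, and a band whose width is bounded below. For quantiles, the first-stage rates are assumed rather than derived. We do not settle the boundary case $s=\ell/2+2$ or the optimal threshold with overlapping brackets. We also do not analyze the numerical error in solving (2.1).

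# Supplemental Appendix

## Appendix A: Notation and Definitions

Unless indicated otherwise, integrals and the norms $\|\cdot\|_1,\|\cdot\|_\infty$ refer to Lebesgue measure on $\Omega$.

Call $(f,\gamma)$ *admissible* if it satisfies Assumption 2.2(i) with $2A$ in place of $A$. Here $f$ need not integrate to one. The proofs of Theorem 2.2 and Lemmas B.1, C.1 and C.2 use only admissibility, which implies $|\nabla F|\le C\omega$.

We use two standard facts.

**Compactness.** A sequence $m_k\in\mathcal K$ with bounded $\mathcal E(m_k)$ has a subsequence converging a.e. to some $m\in\mathcal K$, with $\omega\nabla m_k\to\omega\nabla m$ weakly in $L^2$. This follows from Rellich's theorem on balls in $\Omega$. Along the subsequence, $\theta(m_k)\to\theta(m)$ and $\liminf\mathcal E(m_k)\ge\mathcal E(m)$.

**Interior regularity** (Gilbarg and Trudinger, 2001, Theorems 8.8 and 8.32 and Corollary 8.36). Let $G$ be Lipschitz on the unit ball, with $G>0$ and $G,1/G,|\nabla G|\le C_0$. Let $u\in W^{1,2}$ be a bounded weak solution of $\operatorname{div}(G\nabla u)=g$, with $g$ bounded. Then $u\in W^{2,2}_{\rm loc}\cap C^1$, and $|\nabla u(0)|\le C(C_0,\ell)(\|u\|_\infty+\|g\|_\infty)$.

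**Lemma A.1.**

(i) If a vector field $U$ satisfies $\int|U|^2/w<\infty$ and $\operatorname{div}U\in L^1$, then $\int U'\nabla m=-\int m\operatorname{div}U$ for all $m\in\mathcal H$.

(ii) Let $v\in\mathcal H\cap W^{2,2}_{\rm loc}$ and $g=\operatorname{div}(F\nabla v)\in L^1$. Then $\int_{\{|v|<t\}}F|\nabla v|^2\le t\|g\|_1$ for all $t>0$.

(iii) If moreover $g=\Lambda+\Pi$ with $\Lambda,\Pi\in L^1$, and $\Lambda v\ge0$ a.e. outside a set $N$, then $\|\Lambda\|_1\le\|\Pi\|_1+2\int_N|\Lambda|$.

*Proof.* (i) Let $\chi_t=\min\{1,(\omega/t-1)_+\}$, which has compact support in $\Omega$. By mollification, the identity holds for $m\chi_t$. As $t\downarrow0$,
$$\int w|\nabla\chi_t|^2\le C\,|\{0<\omega<2t\}|\to0.$$
So the term $\int m\,U'\nabla\chi_t$ vanishes by the Cauchy–Schwarz inequality. The other terms converge by dominated convergence.

(ii) Let $[v]_t$ be $v$ truncated to $[-t,t]$. By (i), $\int_{\{|v|<t\}}F|\nabla v|^2=-\int g\,[v]_t$.

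(iii) Dividing the last identity by $t$ and letting $t\downarrow0$ gives $\int g\operatorname{sgn}v\le0$. Hence $\int\Lambda\operatorname{sgn}v\le\int_{\{v\ne0\}}|\Pi|$.

On $\{v\ne0\}$ we have $|\Lambda|\le\Lambda\operatorname{sgn}v+2|\Lambda|1_N$. On $\{v=0\}$, both $\nabla v$ and $\nabla^2v$ vanish a.e., so $g=0$ and $|\Lambda|=|\Pi|$. Integrating over the two sets proves the claim. ∎

## Appendix B: Proof of Theorems 2.1 and 2.2

*Proof of Theorem 2.1.* (a) In Example 2.1, monotonicity of $\dot\varrho$ implies that any compatible $m$ satisfies
$$E[\dot\varrho(Y_L-m(Z))\mid Z]\le0\le E[\dot\varrho(Y_U-m(Z))\mid Z].$$
This is equivalent to $a\le m\le b$. Conversely, suppose these inequalities hold. Set $Y=Y_U$ with probability $t(Z)$ and $Y=Y_L$ otherwise, choosing $t(Z)$ so that the mixed conditional moment is zero.

In Example 2.2, the same monotonicity gives $g(z,v_{jL})\le\gamma_j(z)\le g(z,v_{jU})$. Hence $a\le g(\cdot,v_0)\le b$.

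Conversely, let $m\in\mathcal K$. At each of the finitely many points $v$ that equal $v_0$ or a bracket endpoint, let $g(z,v)$ be the median of
$$\max\{\gamma_j(z):v_{jU}\le v\},\qquad m(z),\qquad\min\{\gamma_j(z):v_{jL}\ge v\},$$
with $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. The first entry is at most the third, because $P$ arises from the model. Interpolate linearly in $v$.

Then $g(z,\cdot)$ is continuous and nondecreasing, $g(z,v_0)=m(z)$, and $g(z,v_{jL})\le\gamma_j(z)\le g(z,v_{jU})$. On $\{D=j\}$, let $V$ be the smallest point of bracket $j$ with $g(Z,V)=\gamma_j(Z)$. This structure satisfies the model and generates $P$.

(b), (c) The set $\Xi'=\{(\theta(m),\vartheta):m\in\mathcal K,\ \vartheta\ge\mathcal E(m)\}$ is convex, and it is closed by compactness. It is the epigraph of a proper closed convex function, so it is the intersection of the non-vertical half-spaces containing it. Hence $\Xi'=\Xi$, which gives (c).

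For (b), it remains to show that the pairs $(\theta(m),\mathcal E(m))$ are dense in $\Xi'$. Mix $m$ with a small multiple of $(a+b)/2$, so that it is uniformly inside the band. Then add $k^{-1}\chi(z)\sin(kz_1)$, where $\chi\in C_c^\infty(\Omega)$. As $k\to\infty$, the change in $\theta$ tends to zero. The change in $\mathcal E$ tends to $\frac12\int F\chi^2$, which can be any nonnegative number. ∎

*Proof of Theorem 2.2.* Existence follows from compactness. Uniqueness of the gradient follows from strict concavity of $J_q$ in $\nabla m$. Let $u$ be any maximizer.

*Step 1: the multiplier is bounded.* Put $g_j=\operatorname{div}\{F(\nabla\gamma_j-q)\}$, so that $|g_j|\le C\omega$. For $m\in\mathcal H$ and $v=(m-\gamma_j)_+$, Lemma A.1(i) gives
$$J_q(m)-J_q(m\wedge\gamma_j)=\int F\big\{(q-\nabla\gamma_j)'\nabla v-\tfrac12|\nabla v|^2\big\}\le\int g_jv\le C\int\omega v .$$
Likewise, $J_q(m)-J_q(m\vee\gamma_j)\le C\int\omega(\gamma_j-m)_+$.

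Start from $u+t\varphi$ with $\varphi\in C_c^\infty(\Omega)$. Take the minimum with each upper bound in turn, and then the maximum with each lower bound. Since $u$ is feasible, each operation moves the function toward $u$, by at most $|t\varphi|$. The result lies in $\mathcal K$. Therefore
$$J_q(u+t\varphi)\le J_q(u)+C|t|\int\omega|\varphi| .$$
Letting $t\to0$ from both sides gives $|\int F(q-\nabla u)'\nabla\varphi|\le C\int\omega|\varphi|$. So $\lambda_q$ is a function with $|\lambda_q|\le C\omega$. By Lemma A.1(i),
$$J_q(u+e)=S(q)+\int\lambda_qe-\tfrac12\mathcal E(e)\qquad(e\in\mathcal H).\tag{B.1}$$

*Step 2: complementary slackness.* By (B.1) and convexity of $\mathcal K$, we have $\int\lambda_q(m-u)\le0$ for all $m\in\mathcal K$. Take $m=a+t_k(b-a)$, where the $t_k$ are Lipschitz, take values in $[0,1]$, and converge a.e. to $1\{\lambda_q>0\}$. In the limit,
$$\int\{\lambda_q^+(b-u)+\lambda_q^-(u-a)\}\le0 .$$
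Both terms are nonnegative, so both vanish a.e.

*Step 3: the gradient bound.* Fix $z\in\Omega$ and let $\rho=\omega(z)/(2\operatorname{Lip}\omega)$. On the ball $B(z,\rho)$, $\omega$ lies between $\omega(z)/2$ and $3\omega(z)/2$.

The function $u(z+\rho\,\cdot)$ solves an equation on the unit ball with coefficient $G=F(z+\rho\,\cdot)/w(z)$. The right side is $\rho^2(\lambda_q+q'\nabla F)/w(z)$. The quantities $G$, $1/G$, $|\nabla G|$ and the right side are all bounded by $C$. Interior regularity gives $u\in W^{2,2}_{\rm loc}\cap C^1$ and $\rho|\nabla u(z)|\le C$. ∎

**Lemma B.1.** For $q,\bar q\in\mathcal Q$,
$$\mathcal E(u_q-u_{\bar q})\le C|q-\bar q|^2,\qquad\sum_j\|\lambda_{j,q}-\lambda_{j,\bar q}\|_1\le C|q-\bar q| .$$
The function $S$ is convex and continuously differentiable, with $\nabla S(q)=\theta(u_q)$.

*Proof.* Let $v=u_q-u_{\bar q}$ and $\Lambda=\lambda_q-\lambda_{\bar q}$. Then $\operatorname{div}(F\nabla v)=\Lambda+(q-\bar q)'\nabla F$.

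If $v>0$, then $u_q>a$ and $u_{\bar q}<b$, so (2.2) gives $\lambda_q\ge0\ge\lambda_{\bar q}$. The case $v<0$ is symmetric. Thus $\Lambda v\ge0$.

Testing the equation against $v$ gives $\mathcal E(v)\le\int F(q-\bar q)'\nabla v$, which yields the first bound. The second follows from Lemma A.1(iii), because $\sum_j|\lambda_{j,q}-\lambda_{j,\bar q}|=|\Lambda|$.

Finally, $S$ is a supremum of affine functions, and $\theta(u_q)$ is a subgradient that is continuous in $q$. ∎

By (2.2), Lemma B.1 and Assumption 2.2(ii),
$$|\phi_q|\le C,\qquad\|\phi_q-\phi_{\bar q}\|_{L^2(P)}\le C|q-\bar q|^{1/2}.\tag{B.2}$$
The same bounds hold for $\hat\phi_q$ whenever $(\hat f,\hat\gamma)$ is admissible and $\hat r_j\ge1/(2A)$.

## Appendix C: Proof of Theorem 3.1

Let $(f,\gamma)$ and $(\hat f,\hat\gamma)$ be any two admissible pairs. Hats mark objects built from the second pair. Fix $q\in\mathcal Q$, suppress it in the notation, and put $\delta_j=\hat\gamma_j-\gamma_j$.

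Lemma C.1 shows that the multiplier is stable in $L^1$. Lemma C.2 converts this into a second-order bound for the value.

**Lemma C.1.** Suppose (4.1) holds with constants $\epsilon,\kappa$ satisfying $4\epsilon<\kappa<1/(4A)$. Then
$$\sum_j\|\hat\lambda_j-\lambda_j\|_1\le C\{\epsilon/\kappa+\mu(\kappa)\}.$$

*Proof.* We move $u$ into the perturbed band while preserving its contact sets, and then apply Lemma A.1(iii).

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to one on $[-\frac12,\frac12]$, and supported in $(-1,1)$. Define
$$v_j=u-\gamma_j,\qquad\chi_j=\chi(v_j/\kappa),\qquad\tilde u=u+\sum_j\chi_j\delta_j .$$

*Step 1: the equation for $\hat u-\tilde u$.* The function $\operatorname{div}(F\nabla v_j)=\lambda-g_j$ is bounded. So Lemma A.1(ii) gives $\int_{\{|v_j|<\kappa\}}F|\nabla v_j|^2\le C\kappa$.

Write $\dot\chi$ and $\ddot\chi$ for the derivatives of $\chi$ evaluated at $v_j/\kappa$. Then
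$$\operatorname{div}\{F\nabla(\chi_j\delta_j)\}=\chi_j\operatorname{div}(F\nabla\delta_j)+\frac{2\dot\chi}{\kappa}F\,\nabla v_j'\nabla\delta_j+\frac{\dot\chi\,\delta_j}{\kappa}\operatorname{div}(F\nabla v_j)+\frac{\ddot\chi\,\delta_j}{\kappa^2}F|\nabla v_j|^2 .$$
Each term has $L^1$ norm at most $C\epsilon/\kappa$. For the second, the Cauchy–Schwarz inequality gives $C\kappa^{-1}\cdot\kappa^{1/2}\cdot\epsilon\kappa^{-1/2}$. For the fourth, the bound is $C\epsilon\kappa^{-2}\cdot\kappa$.

Also,
$$\operatorname{div}\{F(\nabla\hat u-q)\}=(f/\hat f)\hat\lambda+\hat F\,\nabla(f/\hat f)'(\nabla\hat u-q).$$
By (2.2) and (4.1), this differs from $\hat\lambda$ by at most $C\epsilon/\kappa$. Thus $v=\hat u-\tilde u$ belongs to $\mathcal H\cap W^{2,2}_{\rm loc}$ and satisfies
$$\operatorname{div}(F\nabla v)=\hat\lambda-\lambda+\Pi,\qquad\|\Pi\|_1\le C\epsilon/\kappa .$$

*Step 2: signs.* Fix $z\notin\mathcal N(\kappa)$. Since $b-a>2\kappa$, at most one index has $|v_j|<\kappa$. Hence $|\tilde u-u|\le\epsilon$.

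If $|v_j|\le\kappa/2$, then $\tilde u-\hat\gamma_j=v_j$. Otherwise, $|\tilde u-\hat\gamma_j-v_j|\le2\epsilon<|v_j|$. In either case, $\tilde u-\hat\gamma_j$ has the same sign as $u-\gamma_j$, including the sign zero.

Consequently $\hat a\le\tilde u\le\hat b$, with $\tilde u=\hat b$ where $\lambda>0$ and $\tilde u=\hat a$ where $\lambda<0$. If $v>0$, then $\hat u>\hat a$ and $\tilde u<\hat b$, so $\hat\lambda\ge0\ge\lambda$. The case $v<0$ is symmetric. Thus $(\hat\lambda-\lambda)v\ge0$ a.e. outside $\mathcal N(\kappa)$.

*Step 3: conclusion.* Lemma A.1(iii) gives $\|\hat\lambda-\lambda\|_1\le C\{\epsilon/\kappa+\mu(\kappa)\}$.

Outside $\mathcal N(\kappa)$, the same indices attain $(a,b)$ and $(\hat a,\hat b)$, because $2\epsilon<\kappa$. There, $\sum_j|\hat\lambda_j-\lambda_j|=|\hat\lambda-\lambda|$. On $\mathcal N(\kappa)$, this sum is bounded by $C$. ∎

**Lemma C.2.** Let $e=\hat u-u$ and $R=J(\hat u)-\sum_j\int\hat\lambda_j\delta_j-S$. Then
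$$\tfrac14\mathcal E(e)-C\|\hat f-f\|_\infty^2\ \le\ R\ \le\ \max_j\|\delta_j\|_\infty\sum_j\|\hat\lambda_j-\lambda_j\|_1 .$$

*Proof.* Feasibility and the signs of the multipliers give $\lambda_j(\hat u-\hat\gamma_j)\le0$ and $\hat\lambda_j(u-\gamma_j)\le0$. With (2.2), these imply
$$\int\lambda e=\sum_j\int\lambda_j(\hat u-\gamma_j)\le\sum_j\int\lambda_j\delta_j,\qquad\int\hat\lambda e=\sum_j\int\hat\lambda_j(\hat\gamma_j-u)\ge\sum_j\int\hat\lambda_j\delta_j .$$
The first inequality and (B.1) give $R\le\sum_j\int(\lambda_j-\hat\lambda_j)\delta_j$, which yields the upper bound.

For the lower bound, expand $J$ around $\hat u$:
$$J(\hat u)-J(u)=\int\hat\lambda e+\int(F-\hat F)(q-\nabla\hat u)'\nabla e+\tfrac12\mathcal E(e).$$
The middle term is at most $C\|\hat f-f\|_\infty\mathcal E(e)^{1/2}\le\frac14\mathcal E(e)+C\|\hat f-f\|^2_\infty$ in absolute value. Now apply the second inequality. ∎

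*Proof of Theorem 3.1.* Subscripts $t$ refer to $P_t$. Fix a small $\kappa>0$. Lemma C.1, with $\epsilon=O(|t|)$, gives
$$\limsup_{t\to0}\ \sup_q\sum_j\|\lambda_{j,q,t}-\lambda_{j,q}\|_1\le C\mu(\kappa).$$
As $\kappa\downarrow0$, $\mu(\kappa)\downarrow\mu(0)=0$, so this limit is zero.

Apply Lemma C.2 with $P_t$ supplying the first pair and $P$ the hatted pair. Uniformly in $q$,
$$S_t(q)=J_{q,t}(u_q)+\sum_j\int\lambda_{j,q}(\gamma_{j,t}-\gamma_j)+o(t).\tag{C.1}$$
The first term equals $S(q)+tE[w\{q'\nabla u_q-\frac12|\nabla u_q|^2\}\xi]$.

For the second term, the definition of $\gamma_{j,t}$ and Assumption 2.2(ii) give, uniformly on $\Omega$,
$$0=f\,E[\zeta_j(X,\gamma_{j,t})(1+t\xi)\mid Z]=-r_j(\gamma_{j,t}-\gamma_j)+t\,f\,E[\zeta_j(X,\gamma_j)\xi\mid Z]+O(|t|^{3/2}).$$
Substituting into (C.1) yields $S_t(q)-S(q)=tE[\phi_q\xi]+o(t)$.

Since $E\phi_q=S(q)$, the function $\psi_q$ lies in $L^2_0(P)$, which is the closure of $\mathcal T$. By (B.2), the derivative is a bounded linear map into $\mathcal C(\mathcal Q)$. The same bound shows that $\mathbb G$ has a continuous version. ∎

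## Appendix D: Proof of Theorems 4.1–4.3

Let $\mathbb G_n$ be the empirical process of the last $n_2$ observations. We condition on the first $n_1$ observations and work on the event in Assumption 4.1. For large $n$, the estimates are then admissible and (B.2) holds for $\hat\phi_q$.

**Lemma D.1.** If $\{g_q\}$ satisfies the bounds (B.2), then $E\max_{q\in\mathcal Q_n}|\mathbb G_ng_q|\le C$. Moreover, for $0\le k\le k_n$,
$$E\max_{q,\bar q\in\mathcal Q_n,\ |q-\bar q|\le2^{-k}}|\mathbb G_n(g_q-g_{\bar q})|\le C\big\{2^{-k/2}\sqrt{k+1}+n^{-1/2}\log^2n\big\}.$$

*Proof.* Consider $N$ functions bounded by $C$, each with $L^2(P)$ norm at most $\sigma$. The expected maximum of $|\mathbb G_n|$ over them is at most $C\{\sigma\sqrt{\log(1+N)}+n_2^{-1/2}\log(1+N)\}$ (van der Vaart, 1998, Lemma 19.33).

Round $q$ and $\bar q$ down successively to the grids of mesh $2^{-i}$, for $k\le i\le k_n$, and link the two neighboring points at level $k$. Level $i$ has at most $C2^{i\ell}$ links, each with $\sigma\le C2^{-i/2}$. Summing over $i$ gives the second claim. Chaining to level zero gives the first. ∎

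*Proof of Theorem 4.1.* Write $P\hat\phi_q$ for the expectation over a new observation. By Assumption 2.2(ii),
$$P\hat\phi_q=J_q(\hat u_q)-\sum_j\int\hat\lambda_{j,q}\delta_j+O(\epsilon_n\bar\epsilon_n).$$
Lemmas C.1 and C.2 then give, uniformly in $q$ and $P$,
$$-C\epsilon_n\bar\epsilon_n\le P\hat\phi_q-S(q)\le C\epsilon_nd_n.\tag{D.1}$$
On the grid, $\hat S-S=n_2^{-1/2}\mathbb G_n\hat\phi_q+P\hat\phi_q-S$. Interpolating the Lipschitz function $S$ costs $O(1/n)$. So (D.1) and Lemma D.1 prove (a).

The same two lemmas, together with (2.2) and Assumption 2.2(ii), give
$$\|\hat\phi_q-\phi_q\|^2_{L^2(P)}\le C\Big\{\mathcal E(\hat u_q-u_q)+\sum_j\|\hat\lambda_{j,q}-\lambda_{j,q}\|_1+\bar\epsilon_n\Big\}\le Cd_n .$$
If $d_n\to0$, then $\mathbb G_n(\hat\phi_q-\phi_q)\to0$ in probability on every fixed dyadic grid. Lemma D.1 extends this to $\mathcal Q_n$, and (D.1) gives the expansion in (b). Weak convergence follows from Lemma D.1, the multivariate central limit theorem, and $n_2/n\to1$.

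For (c), note that $d_n\to0$ forces $\mu(0)=0$. The laws $P^n_{t/\sqrt n}$ are contiguous to $P^n$. By Le Cam's third lemma, the limit of $\sqrt n(\hat S-S_P)$ under them is $\mathbb G$ shifted by $tE[\psi_q\xi]$. By Theorem 3.1, $\sqrt n(S_{P_{t/\sqrt n}}-S_P)$ converges to the same shift. Hence $\hat S$ is regular with limit $\mathbb G$. ∎

*Proof of Theorem 4.2.* Since $K$ is arbitrary, Theorem 2.2 and Lemma B.1 apply to every $q$. We use the following observation. If $u\in\mathcal K$ equals $a$ or $b$ at almost every point, then $u\equiv a$ or $u\equiv b$. Indeed, $(u-a)/(b-a)$ is a $\{0,1\}$-valued Sobolev function on a connected open set, so it is constant.

*Step 1: $S$ is strictly convex.* Suppose $S$ is affine on a segment $[q_1,q_2]$ with $q_1\ne q_2$. A maximizer $u$ at the midpoint is then a maximizer at both ends. So
$$\lambda_{q_1}-\lambda_{q_2}=(q_2-q_1)'\nabla F\ne0\quad\text{a.e.}$$
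By (2.2) and the observation, $u\equiv a$ or $u\equiv b$. Each multiplier then has a constant sign. Each also integrates to zero, by Lemma A.1(i) with $m=1$. So both vanish, which is a contradiction.

*Step 2: proof of (a).* We have $\mathcal E(u_q)=2\{q'\nabla S(q)-S(q)\}$. This is continuous in $q$ and equals $M_0^2$ at zero. By Step 1, it is strictly increasing along rays.

It is also unbounded along every ray. Otherwise, a subsequence of $u_{\tau p}$ converges as $\tau\to\infty$ to some $u\in\mathcal K$. For every $m\in\mathcal K$,
$$p'\theta(u_{\tau p})\ge p'\theta(m)-\mathcal E(m)/(2\tau).$$
Hence $u$ maximizes $p'\theta(m)=-\int m\,p'\nabla F$ over $\mathcal K$. As in Step 2 of the proof of Theorem 2.2, $u=b$ where $p'\nabla F<0$ and $u=a$ where $p'\nabla F>0$. Both sets have positive measure, because $\int p'\nabla F=0$. This contradicts the observation.

Thus $\tau(p)$ exists, is unique, and is continuous. The point $\theta_p=\theta(u_{q_p})$ lies in $\Theta_M$ and satisfies $q_p'\theta_p=S(q_p)+M^2/2$. This gives the formula in (a).

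*Step 3: differentiability of the set map.* For $g\in\mathcal C(\mathcal Q)$, let
$$\mathcal W(g)=\{\theta:q'\theta\le g(q)+M^2/2\text{ for all }q\in\mathcal Q\}.$$
By (a), $\mathcal W(S)=\Theta_M$. Since $\hat S$ is multilinear on each grid cell, $\mathcal W(\hat S)=\hat\Theta_M$.

Let $t_k\downarrow0$ and let $g_k\to g$ uniformly. The constraint at $q_p$ gives
$$\upsilon(p,\mathcal W(S+t_kg_k))\le\upsilon(p,\Theta_M)+t_kg_k(q_p)/\tau(p).$$

For the reverse inequality, fix $\iota>0$ and put $x_p=g(q_p)/\tau(p)-\iota$. The point $\theta_p+t_kx_pp$ satisfies the constraint at $q$ if and only if
$$\{S(q)-S(q_p)-(q-q_p)'\nabla S(q_p)\}+t_k\{g_k(q)-x_p\,q'p\}\ge0 .$$
The first bracket is nonnegative. By Step 1 and compactness, it is bounded away from zero whenever $|q-q_p|$ is. The second bracket is bounded, and it tends to $\iota\tau(p)$ at $q=q_p$. By uniform continuity, it is positive for $q$ near $q_p$ and $k$ large, uniformly in $p$. So the point is feasible for all $p$ once $k$ is large.

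Hence $g\mapsto\upsilon(\cdot,\mathcal W(g))$ is Hadamard differentiable at $S$, with derivative $g\mapsto(p\mapsto g(q_p)/\tau(p))$.

*Step 4: proof of (b).* Along the submodels of Assumption 3.1, Lemmas C.1–C.2 show that $\mathcal E_t(u_{q,t})\to\mathcal E(u_q)$ uniformly on $\mathcal Q$. For small $t$, we therefore have $\mathcal E_t(u_{0,t})<M^2<\mathcal E_t(u_{Kp,t})$ for all $p$. By continuity, the value $M^2$ is attained on each ray within $\mathcal Q$. The last lines of Step 2 then give $\Theta_M(P_t)=\mathcal W(S_t)$.

A Hadamard differentiable map of an efficient estimator is efficient for the image parameter (van der Vaart, 1998, Theorem 25.47). This proves efficiency, and the delta method gives the influence function. Finally, $d_H$ is the supremum distance between support functions. ∎

*Proof of Theorem 4.3.* The left inequality in (D.1) does not involve $\mu$. So $\Xi\subseteq\hat\Xi$ holds for large $n$ whenever
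$$\max_{q\in\mathcal Q_n}(-\mathbb G_n\hat\phi_q)\le\hat c+\iota/2 .$$

Take any sequence $P_n\in\mathbf P$ and any first-stage realizations satisfying Assumption 4.1. By (B.2), the covariance kernels of $\hat\phi_q$ are bounded and equicontinuous. Every subsequence thus has a further subsequence along which they converge uniformly. The limit is the kernel of a continuous centered Gaussian process. Let $\Lambda$ be its maximum over $\mathcal Q$.

Along this subsequence, the Lindeberg theorem on fixed grids and Lemma D.1 give $\max_q(-\mathbb G_n\hat\phi_q)\Rightarrow\Lambda$.

The conditional law of the bootstrap maximum converges in probability to the same law. On fixed grids, this follows from the conditional Lindeberg theorem and consistency of sample covariances. Equicontinuity follows from Lemma D.1 applied to the bounded functions $W(\hat\phi_q-P\hat\phi_q)$. Centering at $\hat S(q)$ instead of $P\hat\phi_q$ changes the process by $o_P(1)$.

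Let $c$ be the $1-\alpha$ quantile of $\Lambda$. Then $\hat c\ge c-\iota/4$ with probability tending to one. The limiting coverage is therefore at least $\Pr(\Lambda<c+\iota/4)\ge1-\alpha$. ∎

## Appendix E: Proof of Theorem 5.1

Part (a) follows from Theorem 4.1(a) and Remark 4.1. For the lower bounds, we construct distributions for which $S(q)$ is an exact sum of non-polynomial functions of many small perturbations.

*Step 1: a base distribution.* Choose a ball $B=B(z_0,5\rho)$ whose closure lies in the region where $w$ is smooth. Choose a smooth density $f$ on $\mathcal Z$, bounded below, such that $F$ equals a constant $F_0$ on $B$.

Choose a radial function $v\in C_c^\infty(B(z_0,4\rho))$ with:

- $\Delta v=1$ on $B(z_0,\rho)$;
- $\Delta v\ge0$ on $B(z_0,2\rho)$;
- $\Delta v=0$ for $2\rho\le|z-z_0|\le3\rho$;
- $\Delta v\le0$ elsewhere.

To obtain $v$, take a smooth radial right side with these properties and integral zero, and integrate the radial equation.

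Choose smooth $\chi_L,\chi_U$ with values in $[0,1]$ and $\chi_L+\chi_U\ge1$, both equal to one outside $B$. Require $\chi_U=0$ on $B(z_0,2\rho)$ and $\chi_L=0$ for $3\rho\le|z-z_0|\le4\rho$. For small $h>0$, put
$$u_0=q'z+h^{s-2}v,\qquad a=u_0-\chi_L,\qquad b_0=u_0+\chi_U .$$
Then $\lambda_0=\operatorname{div}\{F(\nabla u_0-q)\}=F_0h^{s-2}\Delta v$ satisfies complementary slackness for the band $[a,b_0]$. Since
$$J_q(u_0+e)-J_q(u_0)=\int\lambda_0e-\tfrac12\mathcal E(e),\tag{E.1}$$
the function $u_0$ is a maximizer for this band.

*Step 2: perturbations.* Fix a nonzero, nonnegative $\varphi\in C_c^\infty((0,1)^\ell)$. Place $N\asymp h^{-\ell}$ disjoint cubes $z_k+(0,h)^\ell$ in $B(z_0,\rho)$. For $t\in[0,\bar t]^N$, with $\bar t$ fixed in Step 3, let
$$b_t=b_0+h^s\sum_kt_k\varphi((z-z_k)/h).$$
Define $P_t$ by $Z\sim f$, $Y_L=a(Z)$ and $Y_U=b_0(Z)+\sigma/2$, where
$$P_t(\sigma=\pm1\mid Z)=\tfrac12\pm(b_t-b_0)(Z).$$
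The band of $P_t$ is $[a,b_t]$. Moreover, $P_t\in\mathbf P_s$ when $A$ is large and $h$ is small.

Maximize (E.1) subject to $a\le u_0+e\le b_t$. Outside $B(z_0,\rho)$, we have $\lambda_0e\le0$. Inside that ball, $\lambda_0=F_0h^{s-2}>0$, so replacing $e$ by $e_+$ can only increase the objective. There, $e_+$ is supported in the bumps.

The problem therefore separates over the cubes. Rescaling by $e=h^sU((z-z_k)/h)$ gives
$$S_t(q)=S_0(q)+F_0h^{2s-2+\ell}\sum_k\Psi(t_k),\qquad\Psi(x)=\max_{0\le U\le x\varphi}\int_{(0,1)^\ell}\big(U-\tfrac12|\nabla U|^2\big).\tag{E.2}$$
The value is attained by taking $e=0$ outside the cubes.

*Step 3: $\Psi$ is not a polynomial.* The function $\Psi$ is concave, and $0\le\Psi(x)\le x\int\varphi$. It is therefore continuous on $[0,\infty)$.

For $x\le1/\|\Delta\varphi\|_\infty$, we have $1+x\Delta\varphi\ge0$, so $U=x\varphi$ is optimal. In this range,
$$\Psi(x)=x\int\varphi-\frac{x^2}2\int|\nabla\varphi|^2 .$$
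Choose $\bar t$ so large that this quadratic is negative at $\bar t$. Since $\Psi\ge0$, the function $\Psi$ is not a polynomial on $[0,\bar t]$.

Fix an integer $d$. By the Hahn–Banach theorem, some signed measure on $[0,\bar t]$ annihilates all polynomials of degree at most $d$ but not $\Psi$. Its normalized positive and negative parts are probability measures $\nu_0,\nu_1$. They have the same first $d$ moments, and $\int\Psi\,d\nu_0\ne\int\Psi\,d\nu_1$.

*Step 4: the mixtures are indistinguishable.* Draw the $t_k$ independently from $\nu_i$, and let $\bar P_i$ be the resulting law of the sample. The covariates have the same law for $i=0,1$. Given the covariates, the signs in different cubes are independent.

Consider a cube containing $n_k$ observations. Relative to uniform signs, its likelihood is $\prod_l(1+t_kc_l\sigma_l)$, where $|c_l|\le Ch^s$. In the difference of the two mixtures, all terms of degree at most $d$ cancel. The remaining sign monomials are orthonormal. So the squared $L^2$ norm of the difference is at most
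$$\sum_{j>d}\binom{n_k}{j}(Ch^{2s})^j .$$

We have $E\binom{n_k}j\le(Cnh^\ell)^j/j!$. Bound the $L^1$ norm by the $L^2$ norm, average over the covariates, and sum over the cubes. If $nh^{2s+\ell}\to0$, this gives
$$\|\bar P_0-\bar P_1\|_{TV}\le Ch^{-\ell}(nh^{2s+\ell})^{(d+1)/2}.$$
Take $h=n^{-(1+\iota)/(2s+\ell)}$ and choose $d$ large. The right side then tends to zero.

*Step 5: proof of (b).* By (E.2) and the law of large numbers, $S_t(q)$ concentrates under the two priors around two values. These differ by order $h^{2s-2}\ge n^{-\beta-\iota}$, and the fluctuations are $o_P(h^{2s-2})$.

Suppose an estimator had error below a sufficiently small multiple of $h^{2s-2}$ with probability at least $2/3$ under every $P_t$. Thresholding it would distinguish $\bar P_0$ from $\bar P_1$ with total error at most $2/3+o(1)$. This contradicts Step 4.

For the $n^{-1/2}$ term, fix $h$ and compare $t=0$ with $t=(n^{-1/2},0,\dots,0)$. The $\chi^2$ divergence between the two samples is bounded. By (E.2), the values of $S(q)$ differ by order $n^{-1/2}$. Le Cam's two-point argument completes the proof of (b).

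*Step 6: proof of (c).* Take $q=\tau p$, with $\tau$ chosen so that $\mathcal E(u_0)=M^2$. Then $\tau\to M/(\int F)^{1/2}$ as $h\to0$.

Let $u_t$ be the maximizer from Step 2. Since $F$ is constant on $B$, we have $\theta(u_t)=\theta(u_0)$. Hence $\mathcal E(u_t)=M^2+O(h^{2s-2})$ by (E.2).

The function $F$ has bounded support and is constant on $B$, so $p'\nabla F$ is not a.e. zero on $\Omega\setminus\bar B$. Choose $e_0\in C_c^\infty(\Omega\setminus\bar B)$ with $p'\theta(e_0)=1$. For small $|x|$, the function $u_t+xe_0$ is feasible, and
$$\mathcal E(u_t+xe_0)=\mathcal E(u_t)+2\tau x+x^2\mathcal E(e_0),\qquad J_q(u_t+xe_0)=S_t(q)-\tfrac12x^2\mathcal E(e_0).$$
A small fixed negative $x$ shows that $M_0(P_t)<M$. Some $x=O(h^{2s-2})$ makes the first expression equal to $M^2$. Therefore
$$0\le S_t(q)+M^2/2-\tau\,\upsilon(p,\Theta_M(P_t))\le Ch^{4s-4}=o(h^{2s-2}).$$
The separation in Step 5 thus carries over to $\upsilon(p,\Theta_M)$. ∎
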